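# Conductivity of quasiperiodic systems with static disorder: a rigorous study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Kubo-Greenwood conductivity from both sides by a real-space method, valid for static Cauchy disorder of width $\gamma$ on an arbitrary background. For the cubic Fibonacci lattice we prove that the dc diffusivity is $O(\gamma^{1-2\alpha})$, with $\alpha<1$, at every Fermi energy. The Bloch-Boltzmann law $1/\gamma$ therefore fails for every nonzero quasiperiodic amplitude. For the three-dimensional Fibonacci superlattice we obtain the exact order $\sigma\asymp(\gamma+\eta)^{1-2\beta}$, for energy resolutions $\eta$ down to a power of $\gamma$ below the elastic scattering rate. For strong modulation $\beta<1/2$, and static disorder then increases the conductivity by an unbounded factor.

---

Electrons in a Fibonacci chain are neither extended nor localised. The perfect chain is now well understood through its trace map: the spectrum is a self-similar Cantor set and wave packets spread with anomalous exponents [1–5]. Piéchon proposed that these exponents are multifractal dimensions of the density of states [6]. Much less is known once defects are added.

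Yet defects are central to the experiments. In good quasicrystals the conductivity grows with disorder and with temperature, and the two contributions appear to add, which is called the inverse Matthiessen rule [7].

The usual explanation is that a spreading law $L(t)\sim t^\beta$, interrupted after a time $\tau$, gives $\sigma\sim\tau^{2\beta-1}$. This anomalous Drude law has been derived in relaxation-time and collision models [8,9] and observed numerically with dephasing [10]. These models discard the interferences that static disorder preserves. Roche and Mayou [11] computed the Kubo-Greenwood conductivity of a cubic Fibonacci lattice with static disorder, at a resolution of a few percent of the bandwidth. They found that it does not follow the Boltzmann law and that it can increase with disorder. A similar increase was found for randomly layered metals by numerical and physical arguments [12]. To our knowledge, none of this has been proved for a quasiperiodic system. The rigorous theory of weak static disorder starts from Bloch waves, both for times slightly beyond the scattering time [13,14] and in the recent work at fixed disorder [15,16].

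In this Letter we prove the anomalous Drude law for static disorder, with no relaxation-time assumption. The upper bound (Theorem 1) holds for the cubic lattice of [11] at every Fermi energy, including in the dc limit. The matching lower bound (Theorem 2) holds for the superlattice, up to times longer than the scattering time by a power of the disorder. Both hold for every nonzero quasiperiodic amplitude.

Let $H=H_0+V$ on $\mathbb Z^3$, with unit nearest-neighbour hopping. The $V_a$ are independent, with the Cauchy density $\gamma/[\pi(v^2+\gamma^2)]$ of Lloyd's model [17]. We broaden the two delta functions of the Kubo-Greenwood formula into Lorentzians of width $\eta$. Up to a universal factor the formula then reads

$$\sigma(E;\gamma,\eta)=\eta^2\;\overline{\mathbb E\sum_b(b_1-a_1)^2\,|(H-E-i\eta)^{-1}_{ab}|^2},\tag{1}$$

where the bar is the average over the site $a$. The dc conductivity corresponds to $\eta\to0$. If $\Delta X^2(t)$ is the averaged square displacement along the first axis, Parseval's identity gives

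$$\int\sigma\,dE=2\pi\eta^2\int_0^\infty e^{-2\eta t}\,\Delta X^2(t)\,dt.\tag{2}$$

Throughout, $\Gamma=\gamma+\eta$ and $K=\Gamma/\eta$. We write $c,C$ for positive constants, and $A\asymp B$ for $cB\le A\le CB$.

We first present the method, for any real symmetric matrix $H_0$ on a finite set of sites. For $\eta\le y\le\Gamma$ let $G=(H_0+V-E-iy)^{-1}$, and let $\mathbb E_y$ be the average over Cauchy disorder of width $\Gamma-y$. Lowering $y$ trades damping for disorder. The value $y=\Gamma$ is the clean system, whose quantities carry a superscript $0$, and $y=\eta$ is the system of interest. Define

$$\rho_a=\operatorname{Im}G_{aa},\qquad T_{ab}=|G_{ab}|^2,\qquad P_{ab}=\frac{yT_{ab}}{\rho_a},\qquad u_{ab}=\frac{T_{ab}}{\rho_a\rho_b}.$$

The Ward identity $\sum_bT_{ab}=\rho_a/y$ says that $P$ is stochastic. For a real function $F$ of the sites put

$$\mathcal E(F)=y^2\sum_{a,b}T_{ab}(F_a-F_b)^2=2y\sum_a\rho_aF_a(F-PF)_a .$$

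The operator $L=1-P^0$ is nonnegative for the scalar product $\langle\cdot,\cdot\rangle_0$ weighted by $\rho^0$. The ladder approximation to $\mathbb E_\eta\mathcal E(F)$ is

$$\mathcal E^{\rm lad}(F)=2\Gamma\Big\langle F,\frac{L}{1+(K-1)L}F\Big\rangle_0=\min_f\Big\{\mathcal E^0(f)+\frac{2\Gamma}{K-1}\|f-F\|_0^2\Big\}\le\mathcal E^0(F),\tag{3}$$

with $f=F$ when $K=1$. Interferences will be measured by

$$\Psi=\sum_{a,b}\rho_a\rho_b\,\chi(u_{ab}),\qquad \chi(u)=\frac{u^2}{1+u}.$$

**Proposition.** *There is an absolute constant $C_0$ such that, if $|F|\le R$ and $0<\epsilon\le1$,*

$$0\le\mathcal E^{\rm lad}(F)-\mathbb E_\eta\mathcal E(F)\le C_0K\big[\epsilon\,\mathcal E^0(F)+\epsilon^{-1}K^{C_0}R^2\Gamma^2\Psi^0\big].\tag{4}$$

The network $y^2T$ is that of Büttiker's voltage probes [18]. Fourth moments of the resolvent control fluctuations in [14,15], and damping is traded for disorder in [15,16]. The closest relative of identity (8) below is a dissipation formula of Gao [16]. The point of (4) is that it needs no translation invariance and no bound on the disordered resolvent.

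*Proof. (i) The flow.* Let $\delta_x$ denote the change of a quantity under $V_x\to V_x+v$. The Cauchy laws form a semigroup, so that $-\frac{d}{dy}\mathbb E_y=\mathbb E_y\mathcal L$, where

$$\mathcal L=-\partial_y+\sum_x{\rm p.v.}\!\int\frac{dv}{\pi v^2}\,\delta_x .$$

This holds for functions with bounded derivatives up to order two. All functions below qualify, because every derivative of the column $G|a\rangle$ is bounded by a constant times the norm of that column. The chain rule states that $\mathcal L\Phi(Y)$ equals $\nabla\Phi\cdot\mathcal LY$ plus the sum over $x$ of the integrated Taylor remainders $\delta_x\Phi-\nabla\Phi\cdot\delta_xY$.

The rank-one formula gives $\delta_xG_{ab}=-\zeta G_{ax}G_{xb}/\rho_x$, with $\zeta=\rho_x/(v^{-1}+G_{xx})$. Taking $1/v$ as variable,

$$|\zeta|\le1,\qquad {\rm p.v.}\!\int\zeta\,\frac{dv}{\pi v^2}=-i\rho_x,\qquad\int|\zeta|^2\frac{dv}{\pi v^2}=\rho_x.\tag{5}$$

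Since $\partial_yG=iG^2$, it follows that

$$\mathcal LG=0,\qquad\mathcal L\rho=0,\qquad\mathcal LT=T\rho^{-1}T.\tag{6}$$

In terms of the unit vectors $\psi_a=\sqrt{y/\rho_a}\,G|a\rangle$, a jump replaces the column $G|a\rangle$ by

$$\sqrt{\rho_a/y}\,(\psi_a-\omega\psi_x),\qquad|\omega|^2=|\zeta|^2u_{ax}.\tag{7}$$

In particular it multiplies $\rho_a$ by $\|\psi_a-\omega\psi_x\|^2$.

*(ii) An exact identity.* Define the nonrandom vectors

$$h=L[1+(K-1)L]^{-1}F,\qquad U=F-Kh,\qquad f=U+(\Gamma/y)h.$$

At $y=\eta$ we have $f=F$. At $y=\Gamma$ we have $f=[1+(K-1)L]^{-1}F$ and $P^0f=U$. In between, $f$ is a convex combination of these two vectors. As $[1+(K-1)L]^{-1}$ is stochastic, $|f|\le R$. By the spectral theorem, $\mathcal E^0(f)\le\mathcal E^0(F)$.

Put

$$r=\rho\,(Pf-U)=T(yU+\Gamma h)-\rho U,\qquad B=\sum_ar_a^2/\rho_a.$$

Then $r^0=0$, and (6) gives $\mathcal Lr=T\rho^{-1}r$. Therefore

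$$\mathcal L\sum_ayf_ar_a=-\sum_aU_ar_a+\sum_a(Pf)_ar_a=B.$$

At $y=\eta$ we have $\mathcal E(F)=2\Gamma\sum\rho_aF_ah_a-2\eta\sum F_ar_a$. Since $\mathbb E_\eta\rho=\rho^0$,

$$\mathbb E_\eta\mathcal E(F)=\mathcal E^{\rm lad}(F)-2\int_\eta^\Gamma\mathbb E_yB\,dy.\tag{8}$$

This proves the left inequality in (4). Applied with $y$ in place of $\eta$, it also gives $\mathbb E_y\mathcal E(f)\le\mathcal E^0(f)\le\mathcal E^0(F)$.

*(iii) Growth of $\Psi$.* Fix $a,b,x$, and measure $G_{ab},\rho_a,\rho_b$ in units of $\sqrt{\rho_a\rho_b},\rho_a,\rho_b$, taken before the jump. The $(a,b)$ term of $\Psi$ is then $\rho_a\rho_b\Phi$, with

$$\Phi(z,\varrho,\varrho')=\frac{|z|^4}{\varrho\varrho'+|z|^2}.$$

The jump starts from $|z|^2=u:=u_{ab}$ and $\varrho=\varrho'=1$. Put $p=|\zeta|^2u_{ax}$, $q=|\zeta|^2u_{bx}$ and $m=|\zeta|^2u_{ax}u_{bx}$. Then $|\delta z|^2=m$, and by (7), $|\delta\varrho|\le2\sqrt p+p$ and $|\delta\varrho'|\le2\sqrt q+q$.

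Suppose first that $p,q\le1/16$. Then $\varrho,\varrho'$ stay in $[\frac12,2]$. In that range a second derivative of $\Phi$ which is of order $j$ in $z$ is $O(\min(|z|,1)^{4-j})$. The Taylor remainder is thus at most

$$C\big[\min(u,1)\,m+\min(m,1)\,m+\chi(u)(p+q)\big].$$

Otherwise we use $0\le\Phi\le|z|^2$, together with $|\nabla_z\Phi|\le2\sqrt u$ and $|\partial_\varrho\Phi|,|\partial_{\varrho'}\Phi|\le\chi(u)$ at the starting point. The remainder is then at most $C[u+m+\chi(u)(p+q)]$.

Let $S=\sum\chi(u_e)u_{e'}$, summed over ordered pairs of distinct edges of the triangle $abx$. Both bounds are at most $C|\zeta|^2S$, for the following reasons.

- We have $u\min(u,1)\le2\chi(u)$. Replacing both $u$ and $u_{ax}$ by the larger of the two gives $\min(u,1)u_{ax}u_{bx}\le2S$.
- The term $\min(m,1)m$ is treated likewise, since $\min(m,1)\le\min(\max(u_{ax},u_{bx}),1)$.
- If $p>1/16$, then $1\le C\chi(p)\le C|\zeta|^2\chi(u_{ax})$ and $u_{ax}\le17\chi(u_{ax})$. This handles $u$ and $m$. The case $q>1/16$ is symmetric.

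Now integrate with (5) and use the Ward identity in the form $\sum_x\rho_xu_{bx}=1/y$. We get $\mathcal L\Psi\le C\sum_{a,b,x}\rho_a\rho_b\rho_xS=6C\Psi/y$. Hence, with an absolute constant $C'$,

$$\mathbb E_y\Psi\le K^{C'}\Psi^0.\tag{9}$$

*(iv) Growth of $B$.* Denote values after a jump by primes. The Taylor remainder of $r_a^2/\rho_a$ is exactly $\rho_a'(r_a'/\rho_a'-r_a/\rho_a)^2=\rho'_a[\delta_x(Pf)_a]^2$. By the Ward identity the drift term is $2\sum_{a,b}(r_a/\rho_a)T_{ab}(r_b/\rho_b)\le2B/y$. Thus

$$\mathcal LB\le\frac{2B}y+\mathcal N,\qquad\mathcal N=\sum_{a,x}\int\rho_a'\,[\delta_x(Pf)_a]^2\frac{dv}{\pi v^2}.$$

For fixed $a$ let $\tilde f=f-(Pf)_a$ and $\theta_{ax}=\langle\psi_a,\tilde f\psi_x\rangle$. Then $|\tilde f|\le2R$ and $\theta_{aa}=0$. By (7), $\delta_x(Pf)_a$ is the mean of $\tilde f$ in the normalised vector $\psi_a-\omega\psi_x$. So the integrand is at most $32\rho_a(|\omega|^2|\theta_{ax}|^2+R^2|\omega|^4)$ if $|\omega|\le\frac12$, and at most $36\rho_aR^2|\omega|^2$ otherwise. Using $\chi(|\zeta|^2u)\le|\zeta|^2\chi(u)$ and (5),

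$$\mathcal N\le C\sum_{a,x}\rho_a\rho_x\big[u_{ax}|\theta_{ax}|^2+R^2\chi(u_{ax})\big].$$

Separating $u\le\epsilon$ from $u>\epsilon$ gives $u|\theta|^2\le\epsilon|\theta|^2+8R^2\chi(u)/\epsilon$. Moreover

$$\sum_x\rho_x|\theta_{ax}|^2=y\|G^*\tilde f\psi_a\|^2\le\frac1y\|\tilde f\psi_a\|^2\le\frac1y\sum_bP_{ab}(f_b-f_a)^2.$$

Hence $y^2\mathcal N\le C[\epsilon\mathcal E(f)+\epsilon^{-1}R^2\Gamma^2\Psi]$. By (ii) and (9), its average is at most

$$A:=C\big[\epsilon\mathcal E^0(F)+\epsilon^{-1}K^{C'}R^2\Gamma^2\Psi^0\big].$$

Since $\mathcal L(y^2B)\le y^2\mathcal N$ and $B^0=0$, we obtain $\mathbb E_yB\le\Gamma A/y^2$. Inserting this in (8) proves (4). ∎

We apply (4) in the box $\{1,\dots,N\}\times(\mathbb Z/N\mathbb Z)^2$ and let $N\to\infty$ first. At fixed $y>0$ the resolvent decays exponentially, uniformly in the potential, by the Combes-Thomas bound. Far from the boundary its entries are therefore exponentially close to those of the infinite lattice. In particular $N^{-3}\mathbb E_\eta\mathcal E(X_1)\to\sigma(E;\gamma,\eta)$, where $X_1$ is the first coordinate.

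We now turn to the model of [11]. Here $H_0$ is a sum of three chains, one along each axis, and the on-site energies of chain $j$ are $\pm V_j$, arranged in the Fibonacci sequence. We take $V_1=V_{qp}>0$. The *cubic lattice* has $V_2=V_3=V_{qp}$, and the *superlattice* has $V_2=V_3=0$. Constants may now depend on $V_{qp}$.

Let $\Sigma$ and $\nu$ be the spectrum and the density of states of the first chain $H^{(1)}$. The set $\Sigma$ is a Cantor set of zero measure [1]. For $s\in\Sigma$ put

$$\ell(s,y)=1/\nu([s-y,s+y]).$$

With $\phi=(1+\sqrt5)/2$, define $\alpha=\log\phi/\log\Lambda$, where $\Lambda$ is the positive root of

$$\Lambda^6=(3+2/\Lambda)^2+4\sqrt{1+V_{qp}^2}-4.\tag{10}$$

At $V_{qp}=0$ the root is $\phi$, so $\alpha<1$ for every $V_{qp}>0$. Also $\alpha<1/2$ for $V_{qp}\ge78$.

**Lemma 1.** *Let $s\in\Sigma$, let $y>0$ be small, let $|s'-s|\le y$, and put $g=(H^{(1)}-s'-iy)^{-1}$. The chain can be cut into consecutive cells $I_j$, of lengths $\asymp\ell(s,y)$, carrying weights $p_n$ with $\inf p_n>0$ and $\sum_{n\in I_j}p_n\asymp1$. For $m\in I_i$ and $n\in I_j$,*

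$$y^2|g_{mn}|^2\le Ce^{-c|i-j|}p_mp_n,\qquad y^2|g_{mn}|^2\ge c\,p_mp_n\ \text{ if }|i-j|\le1.\tag{11}$$

*Moreover, for all $y>0$ and $\vartheta\ge1$,*

$$\ell(s,y/\vartheta)\le C\vartheta^\alpha\ell(s,y).\tag{12}$$

In particular $\nu$ is doubling, and $\ell(s,y)\le Cy^{-\alpha}$ for $y\le1$. The idea of matching a length to $y$ through norms of solutions comes from [19].

*Proof.* Let $w_{-1},w_0$ be the two letters and $w_{k+1}=w_kw_{k-1}$, so that $|w_k|\asymp\phi^k$. For every $k$ the chain is a concatenation of $w_k$ and $w_{k-1}$ [20]. Let $M(w)$ be the transfer matrix of a word at energy $s$. The solution with initial data $\boldsymbol\xi$ takes the value $\mathbf e_n\cdot\boldsymbol\xi$ at the $n$th letter, with $\mathbf e_n\in\mathbb R^2\setminus\{0\}$. Put $Q(w)=\sum_n\mathbf e_n\mathbf e_n^T$, so that

$$Q(ww')=Q(w)+M(w)^TQ(w')M(w).$$

For $k\ge1$ the numbers $D_k=\sqrt{\det Q(w_k)}$ are positive and nondecreasing. They do not depend on the unimodular frame used for the initial data. We need two facts from [1]. The commutator of $M(w_k)$ and $M(w_{k-1})$ has trace $2+4V_{qp}^2$. The traces of the $M(w_k)$ are bounded, uniformly in $k$ and $s\in\Sigma$.

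*(a) Growth of $D_k$.* With $a=w_k$ and $b=w_{k-1}$ we have $w_{k+3}=abaab$, so $Q(w_{k+3})$ is a sum of five forms $Q_i$. Its determinant is $\sum\det Q_i+\sum_{i<j}\operatorname{tr}(Q_i\operatorname{adj}Q_j)$, and each mixed term is at least $2\sqrt{\det Q_i\det Q_j}$.

Use the frame in which $Q(a)$ is scalar. Let $e^t$ and $e^{t'}$ be the norms of $M(ab)$ and $M(a)$ in it. The mixed terms between successive copies of $a$ are $2D_k^2\cosh2t$ and $2D_k^2\cosh2t'$. The commutator gives $2+4V_{qp}^2\le2\cosh(2t+2t')$, whence

$$\cosh2t+\cosh2t'\ge2\cosh(t+t')\ge2\sqrt{1+V_{qp}^2}.$$

Therefore

$$D_{k+3}^2\ge(3D_k+2D_{k-1})^2+\Big(4\sqrt{1+V_{qp}^2}-4\Big)D_k^2.$$

By (10) and induction, $D_{k+j}\ge\Lambda^{j-3}D_k$ for all $j\ge0$.

*(b) A good frame.* Fix $k\ge5$, and put $M=M(w_k)$ and $M'=M(w_{k-1})$. The trace of any fixed word in $M^{\pm1},M'^{\pm1}$ is a polynomial in three consecutive traces, hence bounded. Diagonalise the commutator, whose eigenvalues are real, distinct and independent of $k$. The traces of $M,M',MM'$, and of their products with the commutator, then bound the diagonal entries of these three matrices. So each product of an upper and a lower off-diagonal entry of $M,M'$ is bounded. A diagonal change of frame now makes $M$ and $M'$ bounded. We use this frame from here on.

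The $M(w_j)$ with $|j-k|\le5$ are bounded as well. As $w_{j-1}$ is a prefix of $w_j$, the traces of $Q(w_j)$ for $k-4\le j\le k+1$ are all comparable.

For $|i-k|\le1$ write $w_i=abaab$ as above, and let $\mathbf e$ be the leading unit eigenvector of $Q(a)$. The three copies of $a$ contribute the directions $\mathbf e$, $M(ab)^T\mathbf e$ and $M(ab)^TM(a)^T\mathbf e$. If these were parallel, $M(a)^T$ and $M(ab)^T$ would share an eigenvector and the commutator would have trace $2$. By compactness the three directions span the plane uniformly. Hence $Q(w_i)\asymp D_k\mathbb 1$ for $|i-k|\le1$, and $D_{k+1}\le CD_k$.

*(c) Complex energy.* Fix a small $\epsilon_0$ and take the largest $k$ with $yD_k\le\epsilon_0$. Then $yD_k\asymp1$. The cells are the blocks $w_k$ and $w_{k-1}$, and $p_n=y|\mathbf e_n|^2$.

Let $\varphi$ solve the equation at energy $s'+iy$. Variation of constants inside a cell gives

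$$\varphi_n=\mathbf e_n\cdot\boldsymbol\xi(n),\qquad|\boldsymbol\xi(n+1)-\boldsymbol\xi(n)|\le2y|\mathbf e_n||\varphi_n|.$$

So $\boldsymbol\xi(n)$ stays within a relative distance $C\epsilon_0$ of its value $\boldsymbol\xi_j$ at the start of the cell. For $\epsilon_0$ small enough, $y\sum_{I_j}|\varphi_n|^2\asymp|\boldsymbol\xi_j|^2\asymp|\boldsymbol\xi_{j+1}|^2$.

The current $\mathcal J(n)=\operatorname{Im}\varphi_n\bar\varphi_{n-1}$ is invariant under real unimodular changes of frame. It is thus the imaginary part of one component of $\boldsymbol\xi(n)$ times the conjugate of the other. For the solutions $\varphi^\pm$ that decay at $\pm\infty$,

$$\mathcal J^+(n)=-y\sum_{m\ge n}|\varphi_m^+|^2,\qquad\mathcal J^-(n)=y\sum_{m<n}|\varphi_m^-|^2.$$

Each sum contains a whole neighbouring cell, so $|\mathcal J^\pm(n)|\asymp|\boldsymbol\xi_j^\pm|^2$ on $I_j$. This has three consequences.

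- For real $\mathbf e$ one has $|\mathbf e\cdot\boldsymbol\xi|\ge|\mathbf e||\mathcal J|/|\boldsymbol\xi|$. So $|\varphi_n^\pm|\asymp|\mathbf e_n||\boldsymbol\xi_j^\pm|$.
- The two currents have opposite signs, so the Wronskian obeys $|W|^2\ge4|\mathcal J^+\mathcal J^-|$. So $|W|\asymp|\boldsymbol\xi_j^+||\boldsymbol\xi_j^-|$.
- Each cell removes a fixed fraction of $|\mathcal J^+|$. So $|\boldsymbol\xi^+_j|\le Ce^{-c(j-i)}|\boldsymbol\xi_i^+|$ for $j\ge i$.

Since $|g_{mn}|=|\varphi_m^-\varphi_n^+/W|$ for $m\le n$, this proves (11).

*(d) The cell length.* By (a), the length $\ell'(s,y)=|w_k|$ satisfies (12). The Ward identity and (11) give $y\operatorname{Im}g_{nn}\asymp p_n$. Averaging over $n$,

$$\int\frac{y^2\,d\nu(t)}{(t-s)^2+y^2}\asymp\frac1{\ell'(s,y)}.$$

Thus $\nu([s-y,s+y])\le C/\ell'(s,y)$. Applying this at radii $2^jy$, the region $|t-s|>\vartheta y$ contributes at most $C\vartheta^{\alpha-2}/\ell'(s,y)$ to the integral. For a large fixed $\vartheta$ we get $\nu([s-\vartheta y,s+\vartheta y])\ge c/\ell'(s,y)$. With (12) for $\ell'$ this gives $\ell\asymp\ell'$ for small $y$. For $y$ bounded below, $\ell\asymp1$, so (12) holds for all $y$. ∎

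Let $\sigma_1(s',y)$ be the conductivity (1) of the clean chain, and put $d=\max(y,\operatorname{dist}(s',\Sigma))$. Then

$$\sigma_1(s',y)\le\frac{4y^2}{d^4},\qquad\sigma_1(s',y)\le C\int_{|s-s'|\le2d}\frac{y^2\,\ell(s,y)^2}{(s-s')^2+y^2}\,d\nu(s).\tag{13}$$

The first bound follows from $[X,g]=g[H^{(1)},X]g$. For the second, let $s_*\in\Sigma$ be nearest to $s'$. On $\Sigma$ we have $|t-s_*-id|\le3|t-s'-iy|$, so the same commutator identity gives $\sigma_1(s',y)\le C(y/d)^2\sigma_1(s_*,d)$. Next, $\sigma_1(s_*,d)\le C\ell(s_*,d)$, by (11) for small $d$ and by the first bound otherwise. Finally, doubling gives $\ell(s_*,d)\le C\int_{|s-s_*|\le d}\ell(s,y)^2d\nu(s)$.

For an open interval $J$ meeting $\Sigma$, the Drude expression $L(\tau)^2/\tau$ takes the form

$$Z_J(y)=y\int_J\ell(s,y)^2\,d\nu(s).$$

Its exponent is fixed by the following published facts [3–5]. For every $V_{qp}>0$ the trace map has a transitive hyperbolic set, of entropy $\log\phi$. Projection along stable manifolds makes $\Sigma$ a dynamically defined Cantor set, and makes $\nu$ the image of the measure of maximal entropy. Let $\mathcal P(t)$ be the pressure of $-t$ times the logarithm of the unstable derivative, and define $\beta$ by

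$$\mathcal P(2\beta)=-\log\phi.\tag{14}$$

This is the exponent $D_{-1}$ that Piéchon predicted for the perfect chain [6].

**Lemma 2.** *As $y\to0$, $Z_J(y)\asymp y^{1-2\beta}$. Moreover $\dim\Sigma\le\beta\le\alpha<1$. One has $\beta>1/2$ for small $V_{qp}$, and $\beta<1/2$ for $V_{qp}\ge6$.*

*Proof.* A cylinder $\mathcal C$ of depth $k$ has $\nu(\mathcal C)\asymp\phi^{-k}$. Under the Gibbs measure at parameter $2\beta$, its mass is $\asymp(\operatorname{diam}\mathcal C)^{2\beta}\phi^k$. Partition $\Sigma$ into cylinders of diameter $\asymp y$. By bounded distortion they are separated by gaps of length at least $cy$, so doubling gives $\ell(\cdot,y)\asymp1/\nu(\mathcal C)$ on $\mathcal C$. The Gibbs measure has full support, and summing over the cylinders in $J$ gives $Z_J(y)\asymp y\sum1/\nu(\mathcal C)\asymp y^{1-2\beta}$.

The bound $\ell\le Cy^{-\alpha}$ gives $\beta\le\alpha$. Convexity of $\mathcal P$, with $\mathcal P(0)=\log\phi$ and $\mathcal P(\dim\Sigma)=0$, gives $\beta\ge\dim\Sigma$. This dimension tends to $1$ as $V_{qp}\to0$ [3].

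By the variational principle, $\beta$ is at most $\log\phi$ divided by the infimum of the Lyapunov exponents of periodic orbits. That ratio is the upper transport exponent [5]. For $\lambda=2V_{qp}\ge8$ it is bounded by [2]

$$\frac{2\log\phi}{\log\frac12\big(\lambda-4+\sqrt{(\lambda-4)^2-12}\big)},$$

which is below $1/2$ for $\lambda\ge12$. ∎

We can now study the conductivity as a function of disorder. In a periodic metal, Bloch-Boltzmann theory gives a diffusivity of order $1/\gamma$. Let $n(E)=\pi^{-1}\overline{\mathbb E\operatorname{Im}(H-E-i\eta)^{-1}_{aa}}$ be the density of states of the disordered system.

**Theorem 1.** *Let $V_{qp}>0$, and let $V_2,V_3$ be arbitrary. For all $E$ and all $\gamma\ge0$, $\eta>0$ with $\Gamma\le1$,*

$$\sigma(E;\gamma,\eta)\le\sigma(E;0,\Gamma)\le C\,\Gamma^{1-2\alpha}\,n(E),\qquad\int\sigma(E;0,\Gamma)\,dE\le C\,\Gamma^{1-2\beta}.\tag{15}$$

*Proof.* The first inequality follows from (3) and (4) with $F=X_1$. Let $\nu_\perp$ be the density of states of the two transverse chains. Separability and the spectral theorem give

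$$\sigma(E;0,\Gamma)=\int\sigma_1(E-t,\Gamma)\,d\nu_\perp(t).\tag{16}$$

By (6), $n$ is $\nu*\nu_\perp$ smoothed by a Lorentzian of width $\Gamma$. Insert (13) in (16). The bound $\ell\le C\Gamma^{-\alpha}$ gives the second inequality. Integrating over $E$ instead gives $CZ_{\mathbb R}(\Gamma)$, and Lemma 2 applies. ∎

We may let $\eta\to0$ in (15). On the cubic lattice the dc diffusivity $\sigma/n$ is thus $O(\gamma^{1-2\alpha})$ at every Fermi energy. It is smaller than the Boltzmann value by a power of $\gamma$, however weak the modulation. For $V_{qp}\ge6$, the energy-integrated dc conductivity tends to zero as the disorder is removed.

For the superlattice the bound is attained. Call $E$ *regular* if $J=(E-4,E+4)$ meets $\Sigma$ and none of $E,E\pm4$ lies in $\Sigma$. The regular energies form an open set of full measure in the spectrum $\Sigma+[-4,4]$ of $H_0$.

**Theorem 2.** *Consider the superlattice with any $V_{qp}>0$, and put $\kappa=(1-\alpha)/(2C_0+6)$. Let $E$ be regular. For all $\gamma\ge0$ and $\eta>0$ such that $\Gamma=\gamma+\eta$ is small enough and $\eta\ge\Gamma^{1+\kappa}$,*

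$$\sigma(E;\gamma,\eta)\asymp Z_J(\Gamma)\asymp(\gamma+\eta)^{1-2\beta}.\tag{17}$$

*The constants are locally uniform in $E$.*

*Proof. (i) Upper bound.* The measure $\nu_\perp$ is now the density of states of the square lattice. Its density is bounded below on $(-4,4)$, and bounded above outside any neighbourhood of $0$. Let $3d_0$ be the distance from $\{E,E\pm4\}$ to $\Sigma$.

In (16), the energies $s'=E-t$ at distance at least $d_0$ from $\Sigma$ contribute $O(\Gamma^2)$, by the first bound in (13). At the remaining energies the transverse density is bounded, and the second bound in (13) involves only $s\in J$. Since $Z_J\ge c\Gamma$, we get $\sigma(E;\gamma,\eta)\le\sigma(E;0,\Gamma)\le CZ_J(\Gamma)$.

*(ii) The ladder value.* Let $\ell_*=\sup_{s\in\Sigma\cap J}\ell(s,\Gamma)$, and put $R=C_1\sqrt K\,\ell_*$ with $C_1$ large. Take the tent function $F_a=\operatorname{dist}(a_1,2R\mathbb Z)$. It satisfies $|F|\le R$ and $\mathcal E(F)\le\mathcal E(X_1)$.

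The minimiser in (3) is unique, so it depends on $a_1$ only. For such functions, the transverse Fourier transform writes the functional in (3) as a sum of chain functionals, one for each transverse momentum. Consider a chain whose energy is within $\Gamma$ of some $s\in\Sigma\cap J$, and write $\ell=\ell(s,\Gamma)$. Let bars denote $p$-weighted means over cells. By (11) and Jensen's inequality, the chain functional is at least

$$c\sum_j\big[(\bar f_{j+1}-\bar f_j)^2+K^{-1}(\bar f_j-\bar F_j)^2\big].$$

Here we omit a number of cells, independent of $N$, at the two ends.

Each monotone stretch of $F$ contains $\asymp R/\ell$ cells. If $|\bar f_j-\bar F_j|\ge R/8$ throughout its first quarter or throughout its last quarter, the stretch costs at least $cR^3/(K\ell)\ge cR\ell$. Otherwise $\bar f$ varies by at least $R/4$ along the stretch, which costs at least $cR\ell$ by Cauchy-Schwarz. The cost per site is therefore at least $c\ell$.

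Take a maximal $3\Gamma$-separated set $\{s_i\}$ in $\Sigma\cap J$. For large $N$, a fraction at least $c\Gamma$ of the chains has its energy within $\Gamma$ of each $s_i$. By doubling,

$$\liminf_NN^{-3}\mathcal E^{\rm lad}(F)\ge c\,\Gamma\sum_i\ell(s_i,\Gamma)\ge cZ_J(\Gamma).\tag{18}$$

*(iii) The interference parameter.* Let $G^\perp_x$ be the Green function of the square lattice at $E-s+i\Gamma$, where $s\in\Sigma$. If $s\notin J$, it decays exponentially in $x$. If $s\in J$, then $E-s$ stays in a compact subset of $(-4,0)\cup(0,4)$. There the level curves of $2\cos k_2+2\cos k_3$ have nonzero curvature, since the curvature is proportional to $(\cos k_2+\cos k_3)(1-\cos k_2\cos k_3)$.

By stationary phase, smooth measures on these curves have Fourier transforms $O((1+|x|)^{-1/2})$ [21]. Cut off smoothly near these curves and integrate over the level. With $\mathsf l=\log(1/\Gamma)$, this gives $|G^\perp_x|\le C\,\mathsf l\,(1+|x|)^{-1/2}$.

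Let $\mu_n$ be the spectral measure of the chain at site $n$. In the infinite lattice,

$$A_x:=\sum_{b:\,b_\perp=a_\perp+x}T^0_{ab}=\int|G_x^\perp|^2d\mu_{a_1}(s)\le\frac{C\,\mathsf l^2}{1+|x|},\qquad\sum_xA_x=\frac{\rho^0_a}{\Gamma}\le\frac{C\,\mathsf l}{\Gamma}.$$

Splitting the sum at $|x|=1/\Gamma$ gives $\sum_b(T^0_{ab})^2\le\sum_xA_x^2\le C\,\mathsf l^5$.

Next, $\rho_a^0=\int\operatorname{Im}G_0^\perp\,d\mu_{a_1}\ge c\mu_{a_1}(J)$. The endpoints of $J$ lie in gaps, so $\mu_n(J)$ is a continuous function on the compact hull of the Fibonacci sequence. It never vanishes. If it did, $1/g_{nn}$ would be meromorphic across $J$. The two half-line spectra would then be discrete in $J$, contradicting the fact that $\Sigma$ has no isolated points. Hence $\rho^0_a\ge c$, and $\chi(u)\le u^2$ gives

$$\limsup_NN^{-3}\Psi^0\le C\,\mathsf l^5.\tag{19}$$

*(iv) Conclusion.* Integrating near a point where $\ell\ge\ell_*/2$ gives $Z_J(\Gamma)\ge c\Gamma\ell_*$. Since $\ell_*\le C\Gamma^{-\alpha}$, we have $R^2\Gamma^2\le CK\Gamma^{1-\alpha}Z_J(\Gamma)$. By (i), $\limsup N^{-3}\mathcal E^0(F)\le CZ_J(\Gamma)$. Apply (4) with $\epsilon=\Gamma^{(1-\alpha)/2}$, and use (18) and (19):

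$$\sigma(E;\gamma,\eta)\ge Z_J(\Gamma)\big[c-CK^{C_0+2}\,\Gamma^{(1-\alpha)/2}\,\mathsf l^5\big].$$

For $K\le\Gamma^{-\kappa}$ the subtracted term is $O(\Gamma^\kappa\mathsf l^5)$, which tends to zero. Lemma 2 gives the power law. ∎

Theorem 2 describes the crossover in quantum diffusion. Integrate (17) over an interval of regular energies, and use (2) and (15). The time-averaged square displacement at large time $t$ is $\asymp t^{2\beta}$ for $t\le1/\gamma$. It is $\asymp\gamma^{1-2\beta}t$ for $1/\gamma\le t\le c\gamma^{-1-\kappa}$.

It also proves the increase of conductivity with disorder. At the same energy and the same resolution, in the range of the theorem,

$$\frac{\sigma(E;\gamma,\eta)}{\sigma(E;0,\eta)}\asymp\Big(1+\frac\gamma\eta\Big)^{1-2\beta}.\tag{20}$$

When $\beta<1/2$, and in particular for $V_{qp}\ge6$, this ratio diverges as a power of $1/\gamma$ along $\eta=\Gamma^{1+\kappa}$. For $V_{qp}\ge78$ the divergence does not even require Lemma 2, because (12) bounds the ratio below by $cK^{1-2\alpha}$.

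The effect survives a weak modulation in the other two directions. A diagonal perturbation $W$ multiplies $[X_1,G]$ on each side by an operator of norm at most $1+\|W\|/\eta$. Hence (17) and (20) still hold for $|V_2|,|V_3|\le\eta$.

These results can be compared with the numerical and experimental observations. For weak modulation $1/2<\beta<1$, so the conductivity falls with disorder more slowly than in a metal. If $\gamma$ is read as the scattering rate $V_{dis}^2$ of [11], the corresponding law is $V_{dis}^{-(4\beta-2)}$, of the form fitted there. For strong modulation, (17) says that the contributions of $\gamma$ and $\eta$ to the conductivity add, up to constant factors. This is the inverse Matthiessen rule, with $\eta$ playing the part of an inelastic rate.

In summary, inequality (4) reduces the conductivity of a statically disordered system to quantities of the perfect one. For Fibonacci potentials it excludes the Bloch-Boltzmann law, identifies the exponent that replaces it in the superlattice, and shows that static disorder can raise the conductivity without bound relative to the clean value. Three restrictions remain. The disorder is Cauchy, whereas it is uniform in [11]. The lower bound stops at $\eta=\Gamma^{1+\kappa}$, so we do not prove that the dc conductivity is positive. Finally, on the cubic lattice we obtain only the upper bound, since we have no substitute there for estimate (19).
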